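\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\lo}[1]{\mathcal{L}(#1)}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the Bloom-Sisask bound]{A short proof of the Bloom-Sisask bound on three-term arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloom and Sisask, refining work of Kelley and Meka, showed that a set $A\subseteq\{1,\ldots,N\}$ free of non-trivial three-term arithmetic progressions satisfies
\[\abs{A}\leq \exp(-c(\log N)^{1/9})N.\]
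We give a short, self-contained proof, which needs neither Chang's lemma nor regular Bohr sets. The same proof gives Raghavan's stronger bound, in which $(\log N)^{1/9}$ is replaced by $(\log N/\log\log N)^{1/6}$.
\end{abstract}

\maketitle

Call a set $A$ \emph{progression-free} if every solution of $x+y=2z$ in $A$ has $x=y=z$. Behrend \cite{Be} constructed progression-free subsets of $\{1,\ldots,N\}$ of density $\exp(-O((\log N)^{1/2}))$. The first upper bound of this shape, with exponent $1/12$, is due to Kelley and Meka \cite{KM}. Bloom and Sisask simplified their argument in \cite{BS}, and sharpened it in \cite{BS2} to obtain the following.

\begin{theorem}\label{th-int}
There is a constant $c>0$ such that, for all $N\geq 3$, every progression-free $A\subseteq\{1,\ldots,N\}$ satisfies
\[\abs{A}\leq \exp(-c(\log N)^{1/9})N.\]
\end{theorem}

The purpose of this note is to give a simpler proof. It relies only on Fourier inversion and the inequalities of H\"older and Hoeffding, and it yields more than Theorem~\ref{th-int} asks for.

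\begin{theorem}\label{th-group}
There is a constant $c>0$ such that, if $G$ is an abelian group of sufficiently large odd order $N$, then every progression-free $A\subseteq G$ satisfies
\[\abs{A}\leq \exp\big(-c(\log N/\log\log N)^{1/6}\big)N.\]
\end{theorem}

This bound is not new. It was proved for cyclic groups by Raghavan \cite{Ra}, and is the best that we know of for the integers.

The proof of Theorem~\ref{th-int} in \cite{BS2} takes H\"older lifting, unbalancing and sifting from \cite{BS}, and almost-periodicity and a local form of Chang's lemma from \cite{SS}, all relative to regular Bohr sets. Raghavan works in the same framework and adds an iteration of the sifting step. We keep the density increment strategy of Kelley and Meka, and simplify it in four places.
\begin{enumerate}
\item We measure density against weights whose logarithm is Lipschitz. Small translations change these only slightly \emph{at every point}, so there are no boundary terms and no regular radii to find.
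\item Chang's lemma, the large spectrum and the repeated convolution of almost-periods are all replaced by one application of H\"older's inequality (Lemma~\ref{lem-riesz}).
\item The comparison of convolution with difference convolution, and the unbalancing step, become one application of the Cauchy-Schwarz inequality (Lemma~\ref{lem-reflect}). The balanced function of $A$ never appears.
\item We sift once, with an exponent chosen by the pigeonhole principle (Lemma~\ref{lem-sift}). The output is a single measure, in place of two sets lying in Bohr sets of different widths.
\end{enumerate}

Several ideas are borrowed. Sifting, and the use of positivity to turn a deficit into an excess, come from \cite{KM}. Lemma~\ref{lem-cs} is the sampling argument of Croot and Sisask \cite{CS}. The idea of bootstrapping with the difference convolution of $A$, in place of one of its level sets, comes from \cite{BS2}. That paper also points out that an upper bound for its average over the sifted set would give a further saving, and Raghavan showed that such a bound can always be arranged; this is the source of the exponent $1/6$ here too. Exponentially smoothed Bohr sets appear in Green \cite{Gr}, and the first step in the proof of Proposition~\ref{prop-inc} is due to Bourgain \cite{Bo}. In other recent work, Leng and Mili\'cevi\'c \cite{LM} avoid unbalancing by means of an inverse theorem, and Fei \cite{Fe} and Hosseini, Kelley, and Lovett \cite{HKL} improve the bounds in the Bogolyubov-Ruzsa lemma. We do not need these results.

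Section~\ref{sec-boot} contains the first two simplifications and Section~\ref{sec-sift} the other two. In Section~\ref{sec-proof} we combine them to prove both theorems.

\subsection*{Notational conventions}
From now on $G$ is an abelian group of odd order $N\geq 3$, with dual group $\widehat{G}$. We write
\[\ell=\log N,\qquad \lo{\alpha}=\log(2/\alpha),\qquad \epsilon=1/30.\]
All constants implied by $O(\cdot)$ and $\ll$ are absolute, and $o(1)$ refers to $N\to\infty$.

A \emph{weight} is a strictly positive function on $G$. A \emph{measure} always means a probability measure on $G$, identified with its mass function, and $x,y\sim\nu$ means that $x$ and $y$ are independent with law $\nu$. Unlike in \cite{BS,BS2}, our sums are not normalised: for $f,g:G\to\bbr$ we put $\langle f,g\rangle=\sum_z f(z)g(z)$ and
\[f\ast g(x)=\sum_z f(x-z)g(z),\qquad f\circ g(x)=\sum_z f(x+z)g(z).\]
A function is \emph{positive definite} if it is a linear combination of characters with non-negative coefficients. By Fourier inversion $f\circ f$ is always positive definite.

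We will twice use the following consequence of H\"older's inequality. If $X\geq0$ is a bounded random variable with $\E X>0$, then $(\E X^j)^{1/j}$ is non-decreasing for $j\geq 1$, and hence
\begin{equation}\label{eq-ratio}
\frac{\E X^{j+1}}{\E X^j}\geq(\E X^j)^{1/j}.
\end{equation}

\section{A direct bootstrapping procedure}\label{sec-boot}

The goal of this section is Proposition~\ref{prop-boot}. It says that if a non-negative positive definite function is close to $r$ on most differences from a dense set, then it has average at least $4r/5$ with respect to some structured measure. We begin with the relevant notion of structure.

\subsection{Smooth weights}
For $\Gamma\subseteq\widehat{G}$ let $\norm{t}_\Gamma=\max_{\gamma\in\Gamma}\abs{1-\gamma(t)}$, with $\norm{t}_\emptyset=0$. This is an even and subadditive function of $t$. A weight $w$ is \emph{$(\Gamma,R)$-smooth} if
\[w(x+t)\leq e^{R\norm{t}_\Gamma}w(x)\quad\text{for all }x,t\in G.\]
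The lower bound $w(x+t)\geq e^{-R\norm{t}_\Gamma}w(x)$ then holds too. Smoothness is preserved by translating or reflecting $w$, by taking positive linear combinations (and so by convolving with any measure), and by enlarging $\Gamma$ or $R$. The product of a $(\Gamma,R)$-smooth weight and a $(\Gamma',R')$-smooth weight is $(\Gamma\cup\Gamma',R+R')$-smooth.

The basic example is the even, $(\Gamma,R)$-smooth measure
\[\beta_{\Gamma,R}(t)=Z^{-1}e^{-R\norm{t}_\Gamma},\qquad\text{where } Z=\sum_t e^{-R\norm{t}_\Gamma}.\]
The next lemma is all that we need from the theory of Bohr sets.

\begin{lemma}\label{lem-bohr}
Let $R\geq1$. If $t\sim\beta_{\Gamma,R}$ then $R\norm{t}_\Gamma\leq 2\ell$ with probability at least $1-1/N$. Moreover $\beta_{\Gamma,R}\leq e(8R)^{\abs{\Gamma}}/N$ everywhere.
\end{lemma}
\begin{proof}
Since $Z\geq1$, each $t$ with $R\norm{t}_\Gamma>2\ell$ has mass at most $N^{-2}$, which gives the first claim. For the second, cut the unit circle into at most $8R$ arcs of length at most $1/R$. There is a set of at least $(8R)^{-\abs{\Gamma}}N$ points on which each $\gamma\in\Gamma$ stays in a single arc. All differences $t$ of these points have $R\norm{t}_\Gamma\leq1$, so $Z\geq e^{-1}(8R)^{-\abs{\Gamma}}N$.
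\end{proof}

\subsection{Almost-periodicity}
We need Croot-Sisask almost-periodicity \cite{CS} only with a constant error, in a form close to that of \cite{SS}. The proof uses Hoeffding's inequality \cite{Ho}: the average of $k$ independent $[0,1]$-valued random variables differs from its expectation by more than $\epsilon$ with probability at most $2e^{-2\epsilon^2k}$.

\begin{lemma}\label{lem-cs}
Let $m,R\geq1$, let $\nu$ be a $(\Gamma,R)$-smooth measure, and let $\xi\leq e^m\nu$ be a measure. Given $\phi:G\to[0,1]$, put $\Phi(s)=\E_{x,y\sim\xi}\,\phi(x-y+s)$. There is a $(\Gamma,4\ell R)$-smooth measure $\kappa$ such that
\[\kappa(\{s:\abs{\Phi(s)-\Phi(0)}\leq4\epsilon\})\geq\exp(-O(m^2)).\]
\end{lemma}
\begin{proof}
For $a\in G^k$ define
\[g(x)=\E_{y\sim\xi}\,\phi(x-y),\qquad g_a(x)=\frac1k\sum_{i=1}^k\phi(x-a_i),\qquad \Phi_a(s)=\E_{x\sim\xi}\,g_a(x+s),\]
and let $E_a=\{x:\abs{g_a(x)-g(x)}>\epsilon\}$. Hoeffding's inequality, applied for each $x$, gives $\E_{a\sim\xi^k}\,\nu(E_a)\leq2e^{-2\epsilon^2k}$, where $\xi^k$ is the product measure. By Markov's inequality we may choose $k\ll m$ so that
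\[\Omega=\{a\in G^k:\nu(E_a)\leq\epsilon e^{-m-1}\}\]
has $\xi^k(\Omega)\geq1/2$, and hence $\nu^k(\Omega)\geq \frac12e^{-mk}$. If $a\in\Omega$ and $R\norm{s}_\Gamma\leq1$ then $\xi(E_a-s)\leq e^m\nu(E_a-s)\leq e^{m+1}\nu(E_a)\leq\epsilon$, and therefore
\begin{equation}\label{eq-sample}
\abs{\Phi_a(s)-\Phi(s)}\leq2\epsilon.
\end{equation}

Let $B=\{t:R\norm{t}_\Gamma\leq1/2\}$ and $\kappa_0=\beta_{\Gamma,4\ell R}$, so that $\kappa_0(B)\geq1/2$ by Lemma~\ref{lem-bohr}. Write $a+t=(a_1+t,\ldots,a_k+t)$. For each $t\in B$, smoothness gives
\[\nu^k(\{a:a+t\in\Omega\})\geq e^{-k}\nu^k(\Omega).\]
Averaging over $t\sim\kappa_0$, we find an $a$ for which $T=\{t\in B:a+t\in\Omega\}$ has $\kappa_0(T)\geq\frac14e^{-(m+1)k}$. Fix $t_0\in T$. For every $t\in T$ we have $\Phi_{a+t}(t-t_0)=\Phi_{a+t_0}(0)$, so two applications of \eqref{eq-sample} give $\abs{\Phi(t-t_0)-\Phi(0)}\leq4\epsilon$. Take $\kappa$ to be the law of $t-t_0$ for $t\sim\kappa_0$.
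\end{proof}

\subsection{Bootstrapping with Riesz products}
Lemma~\ref{lem-cs} supplies many almost-periods, but says nothing about their structure. This is the point at which Chang's lemma is usually invoked. For a positive definite function $\psi$ there is a shorter route. Multiplying $\kappa$ by a high power of $2\psi(0)+\psi$ moves its mass to where $\psi$ is large, and expanding this power writes the result as an average of smooth measures, each involving few new characters. Riesz products are familiar from proofs of Chang's lemma (see, for example, \cite{Le}), and sampling characters according to their Fourier coefficients is an idea of Croot, \L aba, and Sisask \cite{CLS}.

\begin{lemma}\label{lem-riesz}
Let $\psi:G\to\bbr$ be positive definite with $\psi(0)>0$. Let $\kappa$ be a $(\Gamma,R)$-smooth measure with $\kappa(\{s:\psi(s)\geq\lambda\})\geq e^{-M}$, where $\lambda\geq0$. For every integer $h\geq1$ there is a $(\Gamma',R+h)$-smooth measure $\rho$, with $\Gamma'\supseteq\Gamma$ and $\abs{\Gamma'}\leq\abs{\Gamma}+h$, such that
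\[\E_\rho\psi\geq\lambda-3\psi(0)M/h.\]
\end{lemma}
\begin{proof}
By scaling we may assume $\psi(0)=1$. Then $\psi=\E_\gamma\re\gamma$ for a suitable random character $\gamma$, and in particular $\abs{\psi}\leq 1$ and $\lambda\leq1$. By \eqref{eq-ratio},
\[\frac{\E_\kappa(2+\psi)^{h+1}}{\E_\kappa(2+\psi)^h}\geq e^{-M/h}(2+\lambda)\geq2+\lambda-3M/h.\]
That is, $\psi$ has average at least $\lambda-3M/h$ with respect to the measure proportional to
\[\kappa\cdot(2+\psi)^h=\E_{\gamma_1,\ldots,\gamma_h}\,\kappa\cdot\prod_{i=1}^h(2+\re\gamma_i),\]
where the $\gamma_i$ are independent copies of $\gamma$. This measure is a convex combination of the measures proportional to $\kappa\cdot\prod_i(2+\re\gamma_i)$, so the same bound holds for one of them, which we call $\rho$. It is smooth as claimed, since
\[\frac{2+\re\gamma_i(x+t)}{2+\re\gamma_i(x)}\leq1+\abs{1-\gamma_i(t)}\leq e^{\abs{1-\gamma_i(t)}}.\qedhere\]
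\end{proof}

\begin{proposition}\label{prop-boot}
Let $m,R\geq1$, let $\nu$ be a $(\Gamma,R)$-smooth measure, and let $\xi\leq e^m\nu$ be a measure. Suppose that $F:G\to\bbr_{\geq0}$ is positive definite and that, for some $r>0$,
\[\E_{x,y\sim\xi}\abs{F(x-y)-r}\leq\epsilon r.\]
Then for some $h\ll m^2$ there is a $(\Gamma',4\ell R+h)$-smooth measure $\rho$, with $\Gamma'\supseteq\Gamma$ and $\abs{\Gamma'}\leq\abs{\Gamma}+h$, such that $\E_\rho F\geq\frac45r$.
\end{proposition}
\begin{proof}
Let $\psi(s)=\E_{x,y\sim\xi}F(x-y+s)$, so that $0<\psi(0)\leq2r$. This function is positive definite, since passing from $F$ to $\psi$ multiplies the coefficient of each character $\gamma$ by $\abs{\E_\xi\gamma}^2$. Apply Lemma~\ref{lem-cs} with $\phi=\min(F/r,1)$. As $\psi\geq r\Phi$ and $\Phi(0)\geq1-\epsilon$, we obtain
\[\kappa(\{s:\psi(s)\geq(1-5\epsilon)r\})\geq e^{-M}\quad\text{for some }1\leq M\ll m^2.\]
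Lemma~\ref{lem-riesz} with $h=\lceil6M/\epsilon\rceil$ gives a $(\Gamma',4\ell R+h)$-smooth measure $\rho_0$ with $\E_{\rho_0}\psi\geq(1-6\epsilon)r=\frac45r$. Take $\rho=\rho_0\ast(\xi\circ\xi)$.
\end{proof}

\section{Simplified unbalancing and sifting}\label{sec-sift}

We now give the two lemmas that produce the hypothesis of Proposition~\ref{prop-boot} from a progression-free set.

\subsection{Unbalancing by reflection}
A lack of progressions makes a convolution $f\ast f$ unusually small on a fairly large set, whereas sifting requires a moment of $f\circ f$ to be unusually large. To pass from one to the other we reflect $f\ast f$ about its expected value. When $b$ is constant and $\nu$ is uniform, the following lemma is an instance of the Hardy-Littlewood majorant inequality. What makes it convenient is that it holds with no error term for arbitrary $b$ and $\nu$.

\begin{lemma}\label{lem-reflect}
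Let $f,b:G\to\bbr$, where $b$ is even and $\langle b,b\rangle=1$. For any measure $\nu$ and any integer $p\geq1$,
\[\E_{x,y\sim\nu}\big(f\circ f(x-y)\big)^p\geq\E_{x,y\sim\nu}\big(2(f\circ b)(x)(f\circ b)(y)-f\ast f(x+y)\big)^p.\]
\end{lemma}
\begin{proof}
Define $W$ on $\bbr^G$ by $Wu(z)=2\langle u,b\rangle b(z)-u(-z)$. Since $b$ is even, $W$ is the composition of the orthogonal maps $u\mapsto 2\langle u,b\rangle b-u$ and $u\mapsto u(-\,\cdot)$. Hence its tensor power $W^{\otimes p}$ is orthogonal. Put $f_x(z)=f(x+z)$ and $U=\E_{x\sim\nu}f_x^{\otimes p}$. By the Cauchy-Schwarz inequality,
\[\E_{x,y\sim\nu}\langle f_x,f_y\rangle^p=\langle U,U\rangle\geq\langle U,W^{\otimes p}U\rangle=\E_{x,y\sim\nu}\langle f_x,Wf_y\rangle^p,\]
which is the required inequality.
\end{proof}

\subsection{Sifting with a small variance}
The sifting lemma of Kelley and Meka bounds a difference convolution from below on most differences of the sifted sets. We want an upper bound as well. Raghavan \cite{Ra} obtains one by sifting repeatedly until the average stops growing. Here we get the same effect by choosing an exponent at which the ratio of consecutive moments has almost stopped growing.

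\begin{lemma}\label{lem-sift}
Let $u:G\to[0,2]$ be a random function and let $K(x,y)=\E_u\,u(x)u(y)$. Suppose that $\nu$ is a measure with
\[\E_{x,y\sim\nu}K(x,y)^p\geq(\tfrac32\alpha^2)^p\]
for some $\alpha\in(0,1]$ and integer $p\geq1$. Then there are $r\geq\frac32\alpha^2$ and a measure $\xi\leq e^m\nu$, where $1\leq m\ll\lo{\alpha}(p+\lo{\alpha})$, such that
\[\E_{x,y\sim\xi}\abs{K(x,y)-r}\leq\epsilon r.\]
\end{lemma}
\begin{proof}
Unmarked expectations are over $x,y\sim\nu$. Let $r_j=\E K^{j+1}/\E K^j$. By \eqref{eq-ratio} we have $\frac32\alpha^2\leq r_j\leq4$ for all $j\geq p$, so $r_{j+1}\leq(1+\epsilon^2/2)r_j$ for some $p\leq j\leq p+O(\lo{\alpha})$. With $r=r_j$,
\[\E K^j(K-r)^2=r(r_{j+1}-r)\,\E K^j\leq\tfrac12\epsilon^2r^2\,\E K^j.\]
Writing $D=1-(K-r)^2/(\epsilon r)^2$, we deduce that $\E K^jD\geq\frac12\E K^j\geq\frac12\alpha^{2j}$.

Now $K(x,y)^j=\E_w\,w(x)w(y)$, where $w$ is a product of $j$ independent copies of $u$. We can therefore fix $w:G\to[0,2^j]$ such that
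\[\E\,w(x)w(y)D(x,y)\geq\tfrac12\alpha^{2j}.\]
Since $D\leq1$, this forces $\E_\nu w\geq\alpha^j/2$. The measure $\xi=w\nu/\E_\nu w$ is thus at most $(2/\alpha)^{j+1}\nu$. It also satisfies $\E_{x,y\sim\xi}D\geq0$, that is, $\E_{x,y\sim\xi}(K-r)^2\leq(\epsilon r)^2$, and the Cauchy-Schwarz inequality completes the proof.
\end{proof}

\section{Assembling the Kelley-Meka argument}\label{sec-proof}

\subsection{The $\bbf_q^n$ case}
The way the pieces fit together is easiest to see in the model setting. This subsection is not needed for the proofs of the theorems.

\begin{proposition}
Let $q$ be an odd prime and let $A\subseteq\bbf_q^n$ be progression-free with density $\alpha>0$, where $N=q^n\geq10\alpha^{-2}$. Then $A$ has density at least $\frac65\alpha$ on some affine subspace of codimension $O(\lo{\alpha}^4)$.
\end{proposition}
\begin{proof}
Let $\nu$ be the uniform measure, which is $(\emptyset,1)$-smooth. Put $b\equiv N^{-1/2}$, $f=1_Ab$ and $F=f\circ f$, so that $f\circ b\equiv\alpha$. With probability $\alpha$ the midpoint of $x,y\sim\nu$ lies in $A$, and then $f\ast f(x+y)=1/N\leq\alpha^2/10$. For a suitable even $p\ll\lo{\alpha}$, Lemma~\ref{lem-reflect} therefore gives
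\[\E_{x,y\sim\nu}F(x-y)^p\geq\alpha(1.9\alpha^2)^p\geq(\tfrac32\alpha^2)^p.\]
Apply Lemma~\ref{lem-sift} with $u(x)=1_A(x+z)$ for uniformly random $z$, and then Proposition~\ref{prop-boot}. We obtain a measure $\rho$ with
\[\tfrac65\alpha^2\leq\E_\rho F=\frac1N\sum_{z\in A}\rho(A-z),\]
so $\rho(A-z)\geq\frac65\alpha$ for some $z$. By smoothness $\rho$ is constant on the cosets of $\{t:\norm{t}_{\Gamma'}=0\}$, a subspace of codimension at most $\abs{\Gamma'}\ll\lo{\alpha}^4$, and the result follows by averaging.
\end{proof}

\subsection{The general case}
In general we take $b^2$ and $\nu$ to be measures of the form $\beta_{\Gamma,R}$, with $\nu$ the narrower of the two. The only extra task is to find a good point at which to centre them.

\begin{proposition}\label{prop-inc}
For some absolute constant $C$ and all sufficiently large $N$ the following is true. Let $A\subseteq G$ be progression-free, let $R\geq1$, and let $\mu$ be a $(\Delta,R)$-smooth measure such that
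\[\alpha:=\mu(A)\geq N^{-1/5}\quad\text{and}\quad(8\ell^2R)^{\abs{\Delta}}\leq N^{1/2}.\]
Then $\mu'(A)\geq1.01\alpha$ for some $(\Delta',\ell^6R)$-smooth measure $\mu'$ with $\abs{\Delta'}\leq\abs{\Delta}+C\lo{\alpha}^4$.
\end{proposition}
\begin{proof}
Call a weight \emph{admissible} if it is $(\Delta',\ell^6R)$-smooth for some $\Delta'$ with $\abs{\Delta'}\leq\abs{\Delta}+C\lo{\alpha}^4$. Suppose for a contradiction that
\begin{equation}\label{eq-spread}
\sum_{z\in A}w(z)\leq1.01\alpha\sum_{z\in G}w(z)\quad\text{for every admissible }w.
\end{equation}
The same then holds for every translate of $A$.

\emph{Step 1: centring.} As $N$ is odd, we can write $\Delta=\{\gamma^2:\gamma\in\Gamma\}$ with $\abs{\Gamma}=\abs{\Delta}$, and then $\norm{t}_\Delta=\norm{2t}_\Gamma$. Put
\[\beta=\beta_{\Gamma,\ell^2R},\qquad\nu=\beta_{\Gamma,\ell^4R},\qquad\sigma(t)=\nu\ast\nu(2t).\]
Thus $\sigma$ is the law of $(x+y)/2$ for $x,y\sim\nu$, and it is $(\Delta,\ell^4R)$-smooth. We have $\norm{t}_\Delta\leq2\norm{t}_\Gamma$ and $\norm{(x+y)/2}_\Delta\leq\norm{x}_\Gamma+\norm{y}_\Gamma$. So by Lemma~\ref{lem-bohr}, whether $t\sim\beta$ or $t\sim\sigma$, with probability at least $1-2/N$ we have $R\norm{t}_\Delta\leq4/\ell$, and hence $\mu(A-t)\geq e^{-4/\ell}\alpha$. It follows that
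\[\E_{v\sim\mu}\big(\beta(A-v)+\sigma(A-v)\big)=\E_{t\sim\beta}\,\mu(A-t)+\E_{t\sim\sigma}\,\mu(A-t)\geq1.99\alpha.\]
By \eqref{eq-spread}, neither $\beta(A-v)$ nor $\sigma(A-v)$ ever exceeds $1.01\alpha$. After replacing $A$ by a suitable translate $A-v$, we may therefore assume that
\[\beta(A)\geq0.98\alpha\quad\text{and}\quad\sigma(A)\geq0.98\alpha.\]
We make no further use of $\mu$.

\emph{Step 2: a large moment.} Put $b=\beta^{1/2}$, $f=1_Ab$ and $F=f\circ f$. The set $B=\{x:\ell^4R\norm{x}_\Gamma\leq2\ell\}$ has $\nu(B)\geq1-1/N$ by Lemma~\ref{lem-bohr}. Let $\nu'\leq2\nu$ be $\nu$ conditioned on $B$. Since $b$ is $(\Gamma,\ell^2R/2)$-smooth,
\begin{equation}\label{eq-flat}
e^{-1/\ell}\leq b(z\pm x)/b(z)\leq e^{1/\ell}\quad\text{for all }x\in B\text{ and }z\in G.
\end{equation}
In particular $f\circ b(x)=\sum_{z\in A}b(z)b(z-x)\geq(0.98-o(1))\alpha$ for all $x\in B$.

If $x,y\sim\nu'$ then $(x+y)/2\in A$ with probability at least $\sigma(A)-2/N\geq\alpha/2$. When this happens, $x+y$ has only the trivial representation as a sum of two elements of $A$, and so by Lemma~\ref{lem-bohr}
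\[f\ast f(x+y)=\beta((x+y)/2)\leq eN^{-1/2}=o(\alpha^2).\]
Since $2\cdot0.98^2>1.9$, Lemma~\ref{lem-reflect} shows that, for a suitable even $p\ll\lo{\alpha}$,
\[\E_{x,y\sim\nu'}F(x-y)^p\geq\tfrac12\alpha(1.9\alpha^2)^p\geq(\tfrac32\alpha^2)^p.\]

\emph{Step 3: sifting and bootstrapping.} Let $u(x)=1_B(x)f(x+z)/b(z)$, where $z\sim\beta$. By \eqref{eq-flat} this takes values in $[0,2]$, and $\E_u\,u(x)u(y)=F(x-y)$ for $x,y\in B$. Lemma~\ref{lem-sift}, applied to $\nu'$, gives $r\geq\frac32\alpha^2$ and a measure $\xi\leq\exp(O(\lo{\alpha}^2))\nu$, supported on $B$, with
\[\E_{x,y\sim\xi}\abs{F(x-y)-r}\leq\epsilon r.\]
By Proposition~\ref{prop-boot}, for some $h\ll\lo{\alpha}^4$ there is a $(\Gamma',4\ell^5R+h)$-smooth measure $\rho$, with $\Gamma'\supseteq\Gamma$ and $\abs{\Gamma'}\leq\abs{\Delta}+h$, such that $\E_\rho F\geq\frac65\alpha^2$. The bound on $h$ does not involve $C$, and we choose $C$ so that $h\leq C\lo{\alpha}^4$.

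\emph{Step 4: the contradiction.} Let $w(z,z')=\rho(z-z')b(z)b(z')$. Since $h\ll\ell^4$, we have $4\ell^5R+h+\ell^2R/2\leq\ell^6R$, so $w$ is admissible in either variable when the other is fixed. Using \eqref{eq-spread} in each variable in turn,
\[\tfrac65\alpha^2\leq\E_\rho F=\sum_{z,z'\in A}w(z,z')\leq(1.01\alpha)^2\sum_{z,z'\in G}w(z,z')=(1.01\alpha)^2\,\E_\rho(b\circ b).\]
This is impossible, since $b\circ b\leq\langle b,b\rangle=1$ by the Cauchy-Schwarz inequality.
\end{proof}

It remains to iterate.

\begin{proof}[Proof of Theorem~\ref{th-group}]
Let $L=c(\ell/\log\ell)^{1/6}$, where $c>0$ is a small constant and $N$ is large enough that $L\geq1$, and suppose that $\abs{A}\geq e^{-L}N$. We claim that for each integer $0\leq j\leq\lceil101L\rceil$ there is a $(\Delta_j,\ell^{6j})$-smooth measure $\mu_j$ with
\[\abs{\Delta_j}\leq C(2L)^4j\quad\text{and}\quad\mu_j(A)\geq1.01^je^{-L}.\]
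For $j=0$ take the uniform measure and $\Delta_0=\emptyset$. Given $\mu_j$, we have $\mu_j(A)\geq N^{-1/5}$, $\lo{\mu_j(A)}\leq2L$, and
\[\abs{\Delta_j}\log(8\ell^{6j+2})\ll L^6\log\ell=c^6\ell.\]
If $c$ is small enough then the left-hand side is at most $\ell/2$, so Proposition~\ref{prop-inc} applies and produces $\mu_{j+1}$. This proves the claim. But $1.01^{101}>e$, so the last of these measures gives $A$ mass greater than $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-int}]
A progression-free $A\subseteq\{1,\ldots,N\}$ remains progression-free in $\bbz/(2N+1)\bbz$, so for large $N$ the bound follows from Theorem~\ref{th-group}. For the finitely many remaining $N\geq3$ we have $\abs{A}\leq N-1$, and it suffices to decrease $c$.
\end{proof}

\end{document}
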